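\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PB}{\mathrm{PB}_3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Extremal Biquadratics and Cubic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the theorem of Blekherman--Rai\c{t}\u{a}--Shankar--Sinn (arXiv:2204.10625, 2022), conjectured by Harutyunyan--Milton (Comm. Pure Appl. Math. 70, 2017), that every weak extremal quasiconvex quadratic form on $3\times3$ matrices is a strong extremal. Projection from three zeros, possibly infinitely near, turns the associated biquadratic into a quadratic form that is nonnegative on a real cubic hypersurface. Such a form has at most one negative eigenvalue, and the theorem follows from linear algebra in Lorentzian signature. The proof uses neither ternary sextics nor any classification of singularities.
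\end{abstract}

\section{Introduction}

In the theory of composite materials, the translation method produces bounds on effective properties from quasiconvex quadratic forms. Adding a convex form to the translation cannot improve the bound. The forms that matter are therefore those from which no nonzero convex form can be removed without losing quasiconvexity \cite[Ch.~24--25]{Milton}. These are Milton's extremals, or \emph{weak extremals}. Convex geometry offers a second notion: a \emph{strong extremal} spans an extreme ray of the cone of quasiconvex quadratic forms, modulo null Lagrangians.

The comparison of the two notions is a problem in dimension three. In dimension two the only weak extremals are null Lagrangians \cite{Calderon,Terpstra}, and from dimension four on there are weak extremals that are not strong \cite{HH}. In dimension three nontrivial extremals exist \cite{CL}, and Harutyunyan--Milton \cite[Conj.~2.8]{HM} conjectured the following statement, which is the main theorem of Blekherman--Rai\c{t}\u{a}--Shankar--Sinn \cite{BRSS}.

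\begin{theorem}\label{thm:qc}
On $\R^{3\times3}$, a quasiconvex quadratic form that is weak extremal is also strong extremal.
\end{theorem}

In the language of Real Algebraic Geometry it reads as follows.

\begin{theorem}\label{thm:bq}
Let $F\neq0$ be a nonnegative biquadratic on $\R^3\times\R^3$ that dominates the square of no nonzero bilinear form. Then $F$ spans an extreme ray of the cone of nonnegative biquadratics.
\end{theorem}

The argument of \cite{BRSS} is the only earlier one known to us, and the recent preprint \cite{HA} still lists the question as open. That argument describes weak extremals by their zeros and Hessians. It then transfers this information to the determinant of the acoustic tensor, a ternary sextic, using work of Quarez \cite{Quarez} and a computer algebra calculation. Finally, it extends the description of extreme ternary sextics by Kunert--Scheiderer \cite{KS}, by resolving singularities of types $A_1$, $A_3$, $A_5$ and computing intersection numbers on a blown-up plane.

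Our purpose is to give a simpler proof of the theorem in full. We do not reprove the results of \cite{BRSS} on sextics, because we never take a determinant of the acoustic tensor. Instead we use three zeros of $F$ to write it as a quadratic form in six bilinear forms that satisfy a cubic equation. A real cubic hypersurface meets every real projective line, so this quadratic form has at most one negative eigenvalue. That observation drives our main technical result.

\begin{theorem}\label{thm:cubic}
Let $C$ be a cubic form on a finite-dimensional real vector space $W$, and let $\Gamma=\{C=0\}$. Let $Q_1,Q_2$ be linearly independent quadratic forms that are nonnegative on $\Gamma$. Suppose that $dC(z)\neq0$ at every $z\in\Gamma\setminus\{0\}$ where $Q=Q_1+Q_2$ vanishes. Then $Q\geq\ell^2$ on $\Gamma$ for some nonzero linear form $\ell$.
\end{theorem}

No assumption is made on the number of zeros of $Q$ or on the order to which $Q$ vanishes there. This is why degenerate zeros of $F$ do not have to be classified.

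Several ingredients are borrowed. Viewing nonnegative forms as quadrics on a projective variety is the approach of Blekherman--Smith--Velasco \cite{BSV}, and projection from real points down to a hypersurface is a known tool in that theory \cite{BW}. The survey \cite{BSSV} presents the Motzkin sextic as a quadratic form on a cubic surface. Lemma~\ref{lem:finsler} is Finsler's lemma \cite{Finsler}, Lemma~\ref{lem:rank} is due to Quarez \cite{Quarez}, and the estimate in Lemma~\ref{lem:gradient} is Glaeser's inequality \cite{Glaeser}. We include their short proofs, so the only result on nonnegative forms that we quote is the classical Theorem~\ref{thm:terpstra}.

We restate the main result as Theorem~\ref{thm:main}. Section~\ref{sec:quadrics} carries out the first two projections. Section~\ref{sec:main} carries out the third and deduces the main result from Theorem~\ref{thm:cubic}, which is proved in Section~\ref{sec:cubic}.

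\section{Biquadratics and their extremals}\label{sec:prel}

A \textbf{biquadratic} is a real polynomial $F(x,y)$ that is homogeneous of degree two in $x$ and in $y$. We write $\PB$ for the cone of nonnegative biquadratics on $\R^3\times\R^3$. A quadratic form $\Phi$ on $\R^{3\times3}$ is quasiconvex exactly when $\Phi(x\otimes y)$ lies in $\PB$; see \cite[Sec.~5.3.2]{Dacorogna}. We use the terminology of \cite{BRSS}.

\begin{definition}
A form $F\in\PB$ is a \textbf{weak extremal} if $\ell=0$ is the only bilinear form with $F\geq\ell^2$. It is a \textbf{strong extremal} if in every decomposition $F=F_1+F_2$ with $F_1,F_2\in\PB$ the summands are linearly dependent. A quasiconvex quadratic form $\Phi$ is a weak or strong extremal if $\Phi(x\otimes y)$ is one.
\end{definition}

Theorems~\ref{thm:qc} and~\ref{thm:bq} are thus both equivalent to the following statement.

\begin{theorem}\label{thm:main}
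If $F_1,F_2\in\PB$ are linearly independent, then $F_1+F_2$ is not a weak extremal.
\end{theorem}

We will use the following classical fact, also with the roles of $x$ and $y$ exchanged.

\begin{theorem}[\cite{Terpstra,Calderon}]\label{thm:terpstra}
A nonnegative biquadratic on $\R^2\times\R^n$ is a sum of squares of bilinear forms.
\end{theorem}

For a quadratic form $Q$, we denote by $Q(z,w)$ the symmetric bilinear form with $Q(z,z)=Q(z)$, and by $Qz$ the linear form $Q(z,\cdot)$. The \textbf{kernel} of $Q$ is $\{z: Qz=0\}$. Translation by a kernel vector leaves $Q$ unchanged, and every zero of a positive semidefinite form lies in its kernel.

\begin{lemma}[Finsler]\label{lem:finsler}
Let $N,R$ be quadratic forms with $N$ indefinite and $R\geq0$ on $\{N=0\}$. Then $R-\alpha N$ is positive semidefinite for some $\alpha\in\R$.
\end{lemma}

\begin{proof}
Let $N(u)=1$ and $N(v)=-1$. The function $N(u\cos\theta+v\sin\theta)=\cos2\theta+N(u,v)\sin2\theta$ vanishes at some $\theta$ and at $\theta+\pi/2$. Adding the values of $R$ at these two vectors gives $R(u)+R(v)\geq0$. Hence $\alpha=\inf\{R(u):N(u)=1\}$ is finite, and $R\geq\alpha N$ wherever $N$ equals $1$, $-1$ or $0$. The claim follows by homogeneity.
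\end{proof}

\section{Reduction of weak extremals to two quadrics}\label{sec:quadrics}

In this section we fix a nonzero weak extremal $F=F_1+F_2$ with $F_1,F_2\in\PB$. In particular, $F$ is not a sum of squares of bilinear forms. We are free to make invertible linear changes of $x$ and of $y$ separately.

\begin{lemma}[Quarez]\label{lem:rank}
For all nonzero $x_0,y_0\in\R^3$, the quadratic forms $F(x_0,\cdot)$ and $F(\cdot,y_0)$ have rank at least two.
\end{lemma}

\begin{proof}
Otherwise, by symmetry and a change of coordinates, we may assume that $F(e_1,y)=cy_1^2$ with $c\in\{0,1\}$. Write $F=cx_1^2y_1^2+2x_1g+h$, where $g$ and $h$ do not involve $x_1$. Nonnegativity forces $g=0$ wherever $cy_1=0$. If $c=0$, then $F=h$ is a sum of squares by Theorem~\ref{thm:terpstra}, a contradiction. If $c=1$, then $g=y_1k$ with $k$ bilinear, and
\[
F=(x_1y_1+k)^2+(h-k^2).
\]
Substituting $x_1=-k/y_1$ shows that $h-k^2\geq0$ for $y_1\neq0$, and hence everywhere. So $F\geq(x_1y_1+k)^2$, again a contradiction.
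\end{proof}

Write $x=(x',x_3)$ and $y=(y',y_3)$ with $x',y'\in\R^2$. Let $(m_1,m_2)$ be one of the two pairs of bilinear forms
\begin{equation}\label{eq:pairs}
(x_1y_2,\ x_2y_1)\qquad\text{or}\qquad(x_1y_2-x_2y_1,\ x_2y_2),
\end{equation}
and define $\varphi\colon\R^3\times\R^3\to\R^7$ by
\[
\varphi(x,y)=\bigl(x_3y_3,\ y_3x',\ x_3y',\ m_1(x',y'),\ m_2(x',y')\bigr).
\]
The seven components of $\varphi$ are linearly independent bilinear forms.

\begin{lemma}\label{lem:seven}
In suitable coordinates and for one of the pairs \eqref{eq:pairs}, there are quadratic forms $Q_1,Q_2$ on $\R^7$ with $F_i=Q_i\circ\varphi$.
\end{lemma}

\begin{proof}
The form $F$ has a zero in $\R\P^2\times\R\P^2$, since otherwise it dominates a small multiple of any square. Let this zero be $(e_1,e_1)$. If it were the only zero, and had positive definite Hessian in the chart $x_1=y_1=1$, compactness would give $F\geq\varepsilon(x_2y_1)^2$ for some $\varepsilon>0$. Therefore one of the following holds:
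\begin{enumerate}
\item[(i)] $F$ has a second zero $(v,w)\in\R\P^2\times\R\P^2$;
\item[(ii)] $F(e_1+tv,e_1+tw)=O(|t|^3)$ as $t\to0$, for some $v,w\in\mathrm{span}(e_2,e_3)$ that are not both zero.
\end{enumerate}
In either case $v\notin\R e_1$. Otherwise $e_1$ and $w$ would be linearly independent zeros of the positive semidefinite form $F(e_1,\cdot)$, contrary to Lemma~\ref{lem:rank}. Likewise $w\notin\R e_1$, so we may assume that $v=w=e_2$.

Suppose that $\ell=\sum_{j,k\leq2}c_{jk}x_jy_k$ satisfies $\ell^2\leq F|_{x_3=y_3=0}$. In case (i) we get $c_{11}=c_{22}=0$, and in case (ii) we get $c_{11}=c_{12}+c_{21}=0$. Thus $\ell\in\mathrm{span}(m_1,m_2)$, where we take the first pair in case (i) and the second in case (ii).

Now let $G$ be $F_1$ or $F_2$, so that $0\leq G\leq F$. By Theorem~\ref{thm:terpstra}, $G|_{x_3=0}$ is a sum of squares of bilinear forms in $(x',y)$. By the previous paragraph, each of these bilinear forms is a combination of $m_1,m_2,x_1y_3,x_2y_3$. So $G|_{x_3=0}$ is a quadratic form in the components of $\varphi$. The same holds for $G|_{y_3=0}$ and $G|_{x_3=y_3=0}$. Finally,
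\[
G-G|_{x_3=0}-G|_{y_3=0}+G|_{x_3=y_3=0}
\]
is divisible by $x_3y_3$. It is therefore a combination of the products $(x_jy_3)(x_3y_k)$ with $j,k\leq3$, whose factors are components of $\varphi$.
\end{proof}

We next describe the image of $\varphi$. In coordinates $(s,u,v,r)\in\R\times\R^2\times\R^2\times\R^2$, put
\[
A=sr_1-m_1(u,v),\qquad B=sr_2-m_2(u,v),\qquad X=\{A=B=0\}\subset\R^7.
\]
The image of $\varphi$ lies in $X$. It contains every point of $X$ with $s\neq0$: take $x=(u,s)$ and $y=(v/s,1)$. We call $z\in X\setminus\{0\}$ \textbf{regular} if $Az$ and $Bz$ are linearly independent, and \textbf{singular} otherwise. Near a regular point, $X$ is a manifold of dimension five.

For $\lambda=(\lambda_1,\lambda_2)\neq0$, set $m_\lambda=\lambda_1m_1+\lambda_2m_2$ and
\[
N_\lambda=\lambda_1A+\lambda_2B=s(\lambda_1r_1+\lambda_2r_2)-m_\lambda(u,v).
\]
Four properties can be read off from \eqref{eq:pairs}.
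\begin{enumerate}
\item[(X1)] For real $\lambda$, the form $N_\lambda$ has at least two positive and two negative eigenvalues. Hence it is indefinite on every hyperplane.
\item[(X2)] The kernels of $A$ and $B$ meet only in $0$.
\item[(X3)] The set $X\cap\{s=0\}$ is a finite union of four-dimensional coordinate subspaces.
\item[(X4)] If $\lambda\in\C^2$ is not a multiple of a real vector, then the kernel of $N_\lambda$ in $\C^7$ lies in $\{s=0,\ u=v=0\}$. Indeed, $\det m_\lambda$ equals $-\lambda_1\lambda_2$ or $\lambda_1^2$, so it is nonzero.
\end{enumerate}

\begin{lemma}\label{lem:curves}
Let $p\in X$ be singular, and let $N,M$ be a basis of $\mathrm{span}(A,B)$ with $Np=0$. Then $b=Mp$ is nonzero, and the hyperplane $\ker b$ is spanned by velocities $z'(0)$ of smooth curves $z(t)$ in $X$ such that $z(0)=p$ and $z(t)$ is regular for small $t\neq0$. Moreover, the image of $\varphi$ is dense in $X$.
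\end{lemma}

\begin{proof}
We have $b\neq0$ by (X2), and $N|_{\ker b}$ is indefinite by (X1). Diagonalizing this restriction, we see that its zeros outside its kernel span $\ker b$. Let $\xi$ be such a zero, so that $N(\xi)=b(\xi)=0$ and $N\xi$, $b$ are linearly independent. By the Implicit Function Theorem, the system
\[
N(\eta)=0,\qquad 2b(\eta)+tM(\eta)=0
\]
has a smooth solution $\eta(t)$ with $\eta(0)=\xi$. Then $z(t)=p+t\eta(t)$ lies in $X$ and has velocity $\xi$ at $t=0$. The linear forms $Nz=tN\eta$ and $Mz=b+tM\eta$ are linearly independent for small $t\neq0$, which proves the first claim.

In particular, regular points are dense in $X$. By (X3), each regular point is a limit of points of $X$ with $s\neq0$, and these lie in the image of $\varphi$.
\end{proof}

It follows that $Q_1$ and $Q_2$ are nonnegative on all of $X$. Put $Q=Q_1+Q_2$. Since $F=Q\circ\varphi$ is a nonzero weak extremal,
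\begin{gather}
\text{no nonzero linear form $\ell$ on $\R^7$ satisfies $Q\geq\ell^2$ on $X$,}\label{eq:weak}\\
\text{no form in $Q+\mathrm{span}(A,B)$ is positive semidefinite.}\label{eq:notsos}
\end{gather}

\begin{prop}\label{prop:zeros}
The zeros of $Q$ on $X$ have the following properties.
\begin{enumerate}
\item[(a)] Every zero of $Q$ in $X\setminus\{0\}$ is a regular point.
\item[(b)] There is no two-dimensional linear subspace $L\subset X$ on which $Q$ vanishes.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $p$ be a singular zero, and take $N,M,b$ as in Lemma~\ref{lem:curves}. Along each curve of that lemma, $Q$ has a minimum at $t=0$. Hence $Qp$ vanishes on $\ker b$, say $Qp=\beta b$, and $p$ lies in the kernel of $R=Q-\beta M$.

If $N(w)=0$ and $b(w)\neq0$, then $w+tp\in X$ for $t=-M(w)/(2b(w))$, so
\[
R(w)=R(w+tp)=Q(w+tp)\geq0.
\]
Such $w$ are dense in $\{N=0\}$. Indeed, an indefinite quadric is the closure of its smooth points, and no open piece of its smooth locus lies in $\ker b$, because $N|_{\ker b}\neq0$. Thus $R\geq0$ on $\{N=0\}$, and Lemma~\ref{lem:finsler} contradicts \eqref{eq:notsos}.

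(b) Suppose that $L$ exists. By (a), it contains no singular point. We claim that $Az$ and $Bz$ are linearly independent even for nonzero $z$ in the complexification $L_\C$. Assume that $N_\lambda z=0$ with $\lambda\in\C^2\setminus\{0\}$. If $\lambda$ is a multiple of a real vector, then $\operatorname{Re}z$ and $\operatorname{Im}z$ lie in the kernel of $N_\lambda$. If not, then by (X4) both have the form $(0,0,0,r)$, and such a vector lies in the kernel of $r_2A-r_1B$. Either way $L$ contains a singular point, which proves the claim.

Every nonzero $z\in L$ minimizes $Q$ on $X$, so $Az,Bz,Qz$ are linearly dependent by Lagrange's rule. This is a polynomial condition, so it persists on $L_\C$. By the claim, we can write uniquely
\[
Qz=\alpha(z)Az+\beta(z)Bz\qquad\text{for }z\in L_\C\setminus\{0\}.
\]
By Cramer's rule, $\alpha$ and $\beta$ are holomorphic functions on the projective line $\P(L_\C)$. They are therefore constant, and the constants are real. So $L$ lies in the kernel of $R=Q-\alpha A-\beta B$.

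Choose a basis $p_1,p_2$ of $L$ and consider the matrices
\[
\Delta(w)=\begin{pmatrix}A(p_1,w)&A(p_2,w)\\ B(p_1,w)&B(p_2,w)\end{pmatrix},\qquad w\in\R^7.
\]
A linear space of singular $2\times2$ matrices has a common left or right null vector, since two rank one matrices with different kernels and different images have an invertible sum. For the matrices $\Delta(w)$, either kind of null vector would give a singular point in $L$. Hence $\Delta(w)$ is invertible for a dense set of $w$. For these $w$, the linear equations
\[
A(w)+2A(z,w)=0,\qquad B(w)+2B(z,w)=0
\]
have a solution $z\in L$. Then $w+z\in X$ and $R(w)=Q(w+z)\geq0$. So $R$ is positive semidefinite, contrary to \eqref{eq:notsos}.
\end{proof}

\section{From weak extremals to strong extremals}\label{sec:main}

We now project from one more zero. Theorem~\ref{thm:cubic} is taken for granted here; its proof in the next section is independent of everything above.

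\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $F=F_1+F_2$ is a weak extremal, and keep the notation of Section~\ref{sec:quadrics}. By \eqref{eq:weak} and compactness, $Q$ has a zero $p\in X\setminus\{0\}$. By Proposition~\ref{prop:zeros}(a), the linear forms $a=Ap$ and $b=Bp$ are linearly independent. Each $Q_i$ attains its minimum on $X$ at $p$, so $Q_ip\in\mathrm{span}(a,b)$. Subtracting combinations of $A$ and $B$, which changes nothing on $X$, we may assume that
\[
Q_1p=Q_2p=0.
\]
The forms $Q_1,Q_2$ are linearly independent because $F_1,F_2$ are. Define
\[
C=aB-bA,\qquad\Gamma=\{C=0\}\supset X.
\]
We have $a(p)=b(p)=0$ and
\begin{equation}\label{eq:translate}
A(w+tp)=A(w)+2ta(w),\qquad B(w+tp)=B(w)+2tb(w).
\end{equation}
Hence $C$, like $Q_1$ and $Q_2$, is invariant under translation along $p$, and all three descend to $W=\R^7/\R p$. The differential of $C$ is
\[
dC(w)=B(w)\,a-A(w)\,b+2a(w)\,Bw-2b(w)\,Aw.
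\]
To apply Theorem~\ref{thm:cubic} on $W$, we take $w\in\Gamma\setminus\R p$ and check that $Q_i(w)\geq0$, and that $dC(w)\neq0$ if $Q(w)=0$.

Suppose first that $(a(w),b(w))\neq(0,0)$. Since $C(w)=0$, the vector $(A(w),B(w))$ is a multiple of $(a(w),b(w))$. By \eqref{eq:translate}, we may translate $w$ along $p$ so that $w\in X$. Then $Q_i(w)\geq0$. If $Q(w)=0$, then $w$ is regular by Proposition~\ref{prop:zeros}(a), so $dC(w)=2a(w)Bw-2b(w)Aw\neq0$.

Suppose next that $a(w)=b(w)=0$. Then $w$ is tangent to $X$ at the regular point $p$, so $X$ contains a curve $z(t)=p+tw+O(t^2)$. From
\[
0\leq Q_i(z(t))=t^2Q_i(w)+O(|t|^3)
\]
we get $Q_i(w)\geq0$. Here $dC(w)=B(w)a-A(w)b$ vanishes only if $A(w)=B(w)=0$. If moreover $Q(w)=0$, then $A$, $B$ and $Q$ vanish on $\mathrm{span}(p,w)$, which Proposition~\ref{prop:zeros}(b) excludes.

Theorem~\ref{thm:cubic} now gives a nonzero linear form $\ell$ with $Q\geq\ell^2$ on $\Gamma$, and hence on $X$. This contradicts \eqref{eq:weak}.
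\end{proof}

\section{Nonnegative quadratics on cubic hypersurfaces}\label{sec:cubic}

It remains to prove Theorem~\ref{thm:cubic}, whose notation we adopt. The degree of $C$ enters only once. Since it is odd, every two-dimensional subspace of $W$ contains a nonzero point of $\Gamma$. Therefore
\begin{equation}\label{eq:lorentz}
\text{$t_1Q_1+t_2Q_2$ has at most one negative eigenvalue for all $t_1,t_2>0$.}
\end{equation}

A special case, which is not needed later, shows why this helps. Suppose that $Q$ is nondegenerate. At a zero $p\in\Gamma\setminus\{0\}$ of $Q$, both $Q_1p$ and $Qp$ are multiples of $dC(p)$, so $Q_1p=\kappa(p)Qp$ for a scalar $\kappa(p)$. For two linearly independent zeros $p,p'$ we obtain
\[
\kappa(p)Q(p,p')=Q_1(p,p')=\kappa(p')Q(p,p').
\]
A Lorentzian form vanishes on no two-dimensional subspace, so $Q(p,p')\neq0$ and $\kappa$ is constant. All the zeros then lie in the kernel of the nonzero form $Q_1-\kappa Q$, hence in a hyperplane $\{\ell=0\}$. To obtain an inequality $Q\geq\ell^2$, we replace the zero set by the sublevel set $\{z\in\Gamma:Q(z)\leq1\}$, on which Lagrange's rule holds up to a bounded error.

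Fix a Euclidean norm on $W$ and define
\[
\mu(z)=\min_{\sigma^2+\tau^2=1}|\sigma Q_1z+\tau Q_2z|.
\]
This function is continuous and satisfies $\mu(tz)=|t|\mu(z)$.

\begin{lemma}\label{lem:gradient}
Under the hypotheses of Theorem~\ref{thm:cubic}, there is a constant $c$ such that $\mu\leq c\sqrt{Q}$ on $\Gamma$.
\end{lemma}

\begin{proof}
By homogeneity and compactness, it suffices to prove such a bound near each unit vector $p\in\Gamma$. This is trivial if $Q(p)>0$. If $Q(p)=0$, then $\Gamma$ is a smooth hypersurface near $p$. Let $f\geq0$ be $Q_i|_\Gamma$ in a chart centered at $p$, and let $K>0$ bound the Hessian of $f$ on a ball around the origin. Since $\nabla f(0)=0$, the point $\zeta-\nabla f(\zeta)/K$ lies in this ball for small $\zeta$, and Taylor's formula gives
\[
0\leq f\bigl(\zeta-\nabla f(\zeta)/K\bigr)\leq f(\zeta)-\frac{|\nabla f(\zeta)|^2}{2K}.
\]
So for $z\in\Gamma$ near $p$, the part of $Q_iz$ tangential to $\Gamma$ is $O(\sqrt{Q(z)})$. In other words, $Q_iz=\nu_i(z)\,dC(z)+O(\sqrt{Q(z)})$ for scalars $\nu_i(z)$. Now choose a unit vector $(\sigma,\tau)$ with $\sigma\nu_1(z)+\tau\nu_2(z)=0$.
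\end{proof}

The rest is linear algebra.

\begin{lemma}\label{lem:slab}
Let $Q_1,Q_2$ be linearly independent quadratic forms on $W$ that satisfy \eqref{eq:lorentz}. If $Q_1$, $Q_2$ and $\mu$ are bounded on a set $S\subset W$, then some nonzero linear form is bounded on $S$.
\end{lemma}

\begin{proof}
Passing to a quotient of $W$, we may assume that the kernels of $Q_1$ and $Q_2$ meet only in $0$. We may also assume that $S$ is unbounded. Let $p$ be a limit of $z/|z|$ along a sequence in $S$ with $|z|\to\infty$. By homogeneity, $Q_1(p)=Q_2(p)=\mu(p)=0$. Hence $Dp=0$ for some nonzero $D\in\mathrm{span}(Q_1,Q_2)$. Choose $P=t_1Q_1+t_2Q_2$ with $t_1,t_2>0$, not proportional to $D$, and put
\[
\rho=Pp,\qquad H=\ker\rho.
\]
Then $\rho\neq0$, since there is no common kernel, and $p\in H$.

For all sufficiently small $|\varepsilon|$, the form $R=P+\varepsilon D$ is positive semidefinite on $H$. To see this, note that $R$ has at most one negative eigenvalue, $R(p)=0$ and $Rp=\rho$. If $R(h)<0$ for some $h\in H$, then $R$ is positive semidefinite on the $R$-orthogonal complement of $h$, which contains the zero $p$. So $\rho=Rp$ vanishes on this complement as well as on $h$, contradicting $\rho\neq0$.

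The forms $P,D$ are a basis of $\mathrm{span}(Q_1,Q_2)$, and $\mu$ is bounded on $S$. So for each $z\in S$ we can choose $\sigma=\sigma(z)$ and $\tau=\tau(z)$ with
\begin{equation}\label{eq:approx}
\sigma^2+\tau^2=1,\qquad \sigma Pz+\tau Dz=O(1).
\end{equation}
Here and below, implied constants are independent of $z\in S$. Evaluating the linear form in \eqref{eq:approx} at $p$ gives
\begin{equation}\label{eq:sigma}
\sigma\rho(z)=O(1).
\end{equation}
In each of the following three cases we evaluate it at one more vector $e$.

\smallskip
\emph{Case 1: $P$ is degenerate.} Let $Pe=0$ with $e\neq0$. Then $\rho(e)=P(p,e)=0$, so $e\in H$. For small $\varepsilon>0$, the forms $P\pm\varepsilon D$ are positive semidefinite on $H$ and their values at $e$ add up to zero. Both values are therefore zero, and $(P+\varepsilon D)e=\varepsilon De$ vanishes on $H$. Thus $De=c\rho$, where $c\neq0$ since there is no common kernel. Evaluating \eqref{eq:approx} at $e$ gives $\tau\rho(z)=O(1)$. Together with \eqref{eq:sigma}, this shows that $\rho$ is bounded on $S$.

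\smallskip
In the remaining cases $P$ is nondegenerate. The kernel of $P|_H$ is then $\R p$, so $P$ is positive definite on $H/\R p$.

\smallskip
\emph{Case 2: $P$ is nondegenerate and $D|_H\neq0$.} The Spectral Theorem on $H/\R p$ provides $e\in H\setminus\R p$ and $\kappa\neq0$ such that $(D-\kappa P)e$ vanishes on $H$, that is, is a multiple of $\rho$. Since $(D-\kappa P)p=-\kappa\rho$, we can add a multiple of $p$ to $e$ to achieve $De=\kappa Pe$. Evaluating \eqref{eq:approx} at $e$ gives
\[
(\sigma+\kappa\tau)P(e,z)=O(1).
\]
We claim that $\sigma\to0$ as $|z|\to\infty$ in $S$. Otherwise there is a sequence in $S$ with $|z|\to\infty$, $z/|z|\to p'$ and $(\sigma,\tau)\to(\sigma_0,\tau_0)$, where $\sigma_0\neq0$. Then $P(p')=0$, and $p'\in H$ by \eqref{eq:sigma}, so $p'=\pm p$. Dividing \eqref{eq:approx} by $|z|$ and passing to the limit gives $\sigma_0\rho=0$, which is false. By the claim, $|\sigma+\kappa\tau|\geq|\kappa|/2$ for large $|z|$. So the nonzero linear form $Pe$ is bounded on $S$.

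\smallskip
\emph{Case 3: $P$ is nondegenerate and $D|_H=0$.} Then $D=2\rho\delta$ for a nonzero linear form $\delta$, and $Dz=\rho(z)\delta+\delta(z)\rho$. From $Dp=0$ we get $\delta(p)=0$. Write $\delta=Pe$. Then $\rho(e)=\delta(p)=0$, so $e\in H$. If $P(e)=0$, then $e\in\R p$, so $D$ is a nonzero multiple of $\rho^2$ and $\rho$ is bounded on $S$. If $P(e)\neq0$, we evaluate \eqref{eq:approx} at $e$ and multiply by $\rho(z)$ to obtain
\[
\tfrac12\sigma D(z)+\tau P(e)\rho(z)^2=O(|\rho(z)|).
\]
Since $D$ is bounded on $S$, this gives $\tau\rho(z)^2=O(1+|\rho(z)|)$. By \eqref{eq:sigma}, also $\sigma\rho(z)^2=O(|\rho(z)|)$. Hence $\rho(z)^2=O(1+|\rho(z)|)$, and $\rho$ is bounded on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $S=\{z\in\Gamma:Q(z)\leq1\}$. On $S$ we have $0\leq Q_i\leq1$, and $\mu$ is bounded by Lemma~\ref{lem:gradient}. By \eqref{eq:lorentz} and Lemma~\ref{lem:slab}, there is a nonzero linear form $\ell$ with $|\ell|\leq1$ on $S$. For $z\in\Gamma$ and $t>\sqrt{Q(z)}$ we have $z/t\in S$, so $|\ell(z)|\leq t$. Hence $\ell^2\leq Q$ on $\Gamma$.
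\end{proof}

\end{document}
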